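# The complexity of unification with constants in distributive lattices and near-unanimity varieties

Claude

*Autonomous unpublished manuscript*

**Abstract –** We prove that unification with constants for distributive lattices is NEXP-complete, already for matching problems with three unknowns. We then determine the complexity of this problem for every variety generated by a finite algebra with a near-unanimity term, hence by any finite algebra with a lattice reduct. It is $\Pi^p_{2d}$-complete if the variety is congruence permutable and the congruence lattices of its subdirectly irreducible members are chains, of maximal length $d$. It is NEXP-complete otherwise. We also classify all two-element algebras.

**Keywords –** Unification, free algebras, distributive lattices, near-unanimity terms, Post's lattice.

**M.S.C. 2020 –** 08B20, 68Q17, 06D05, 08B10.

**Contents.** 1. Introduction · 2. Unification problems · 3. Distributive lattices · 4. Near-unanimity varieties · 5. Two-element algebras · 6. Conclusion · A. Appendices

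## 1. Introduction

Unification modulo an equational theory is the task of solving equations in its free algebras. It is a basic operation of automated deduction [3]. In propositional logic it amounts to finding a substitution that turns a formula into a theorem. One usually needs *unification with constants*, where some variables, called constants or parameters, may not be substituted.

For bounded distributive lattices, an instance is a finite system
$$s_i(x_1,\dots,x_n,y_1,\dots,y_m)=s'_i(x_1,\dots,x_n,y_1,\dots,y_m)$$
of equations between lattice terms. One asks for monotone Boolean functions $y_j(x)$ that satisfy it for all $x\in\{0,1\}^n$.

Without monotonicity this is Boolean unification, which Baader proved $\Pi^p_2$-complete [2]. See [19] for the related case of primal algebras. Unification in distributive lattices was studied by Gerhard and Petrich [10]. Sofronie-Stokkermans [23] reduced it to the satisfiability of an exponentially large set of ground clauses, which places it in NEXP. To our knowledge, no matching lower bound was known, and the exact complexity has remained open. The unification types of problems over distributive lattices, Kleene algebras and De Morgan algebras were classified by Bova and Cabrer [7]. Equations in these algebras also arise in cubical proof assistants, where Doré, Cavallo and Mörtberg search for substitutions that fit a cube to a boundary [8].

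The closest classification is due to Jeřábek [13]. His results on transitive modal logics show that unification with parameters in a tabular such logic is $\Pi^p_{2d}$-complete if the logic is linear of depth $d$, and NEXP-complete if it is not linear. These logics correspond to congruence permutable varieties. Lattices, Kleene algebras and De Morgan algebras are not of this kind.

We prove that unification with constants for distributive lattices is NEXP-complete (Theorem 3.1.1). Our main result, Theorem 4.1.1, gives the exact complexity for every variety generated by a finite algebra with a near-unanimity term. There are exactly two causes of NEXP-hardness in this classification: a pair of congruences that do not permute, and a subdirectly irreducible algebra with two incomparable congruences. If neither occurs, the problem is complete for an explicit even level of the polynomial hierarchy. This covers every finite algebra with a lattice reduct, and it contains the results of Baader and Jeřábek just quoted. For two-element algebras we remove the hypothesis altogether (Theorem 5.1.2).

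The main difficulty is that an identity constrains the unknowns under every valuation in every member of the variety, whereas a reduction must constrain them only under selected valuations. For a single valuation this is achieved by the characteristic formulas of Jankov [12] and the splitting equations of McKenzie [17]. We construct one such equation, of polynomial circuit size, for exponentially many valuations at once (Proposition 4.2.2).

Several other ingredients have precedents. Our colouring problem is a succinct form of list colouring for bipartite graphs [16], and is related to the hardness of inequalities over crowns [22]. Coding a bit by two lattice variables is standard [5]. In the permutable case, the use of trees for upper bounds and of branching for lower bounds follows Jeřábek's arguments for Kripke frames [13].

Section 2 fixes the problem, lists the facts we need from universal algebra and introduces the colouring problem. Section 3 treats distributive lattices, including systems with one or two unknowns and an application to cubes. Section 4 proves the general classification, and Section 5 treats two-element algebras. Two routine verifications are deferred to the appendices.

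## 2. Unification problems

Subsection 2.1 defines the decision problem. Subsection 2.2 recalls known properties of near-unanimity varieties. Subsection 2.3 presents the problem from which our NEXP lower bounds start.

### 2.1. Systems and solutions

**2.1.1.** Throughout, $\mathbf A$ is a finite algebra with at least two elements and finitely many operations, and $\mathcal V$ is the variety it generates. The free algebra $\mathbf F(x)$ of $\mathcal V$ on a finite tuple $x$ is the finite algebra of term functions of $\mathbf A$. Subdirectly irreducible algebras are non-trivial, and the total congruence does not count as meet-irreducible. Reductions are polynomial-time many-one reductions.

**2.1.2.** A *system* $\Sigma(x,y)$ is a finite set of equations between terms in *constants* $x=(x_1,\dots,x_n)$, with $n\geq1$, and *unknowns* $y=(y_1,\dots,y_m)$. A *solution* is a tuple $t\in F(x)^m$ such that the equations $\Sigma(x,t(x))$ are identities of $\mathcal V$. Allowing further variables in $t$ changes nothing, since they can be replaced by $x_1$.

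We write $\mathrm{Unif}(\mathbf A)$ for the problem of deciding whether a system has a solution. A *matching problem* is a system in which one side of each equation contains no unknown.

**2.1.3. Circuits.** Terms may be given as circuits, since each gate can be replaced by a new unknown and an equation. Up to reductions, $\mathrm{Unif}(\mathbf A)$ therefore depends only on the clone of term functions of $\mathbf A$. When we count unknowns, terms are written out in full.

### 2.2. Near-unanimity terms

**2.2.1.** A term of arity $k+1\geq3$ is a *near-unanimity term* if it returns $a$ whenever at least $k$ of its arguments equal $a$. Every algebra with a lattice reduct has one, namely $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$.

**2.2.2. Known properties.** Suppose $\mathbf A$ has a near-unanimity term of arity $k+1$.

**(i)** The variety $\mathcal V$ is congruence distributive [18]. Its subdirectly irreducible members have at most $|A|$ elements [14].

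**(ii)** *Interpolation* [4]. Consider finitely many conditions $t(p_i)=b_i$ on an $n$-ary term $t$, where $\mathbf B_i\in\mathcal V$, $p_i\in B_i^n$ and $b_i\in B_i$. If every set of at most $k$ conditions is met by some term, then some term meets them all.

**(iii)** Suppose $\mathcal V$ is also congruence permutable. Then it has a Mal'cev term, so reflexive subalgebras of squares are congruences. It has a ternary near-unanimity term, so (ii) holds with $k=2$. It satisfies the *Chinese remainder theorem*: finitely many conditions $b\equiv b_i\pmod{\theta_i}$ have a common solution whenever $b_i\equiv b_j\pmod{\theta_i\vee\theta_j}$ for all $i,j$. See [15].

**(iv)** Every subdirectly irreducible $\mathbf S\in\mathcal V$ has two distinct elements $0,1$, related by its least non-zero congruence, with the following properties. Some unary polynomial $\rho$ retracts $S$ onto $\{0,1\}$, and some binary polynomials $\sqcap,\sqcup$ restrict to meet and join on $\{0,1\}$. This is the description of minimal sets in congruence distributive varieties [11, Theorem 2.8, Lemma 4.17, Theorem 8.6].

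**2.2.3. Two consequences.** By (i), a meet-irreducible congruence $\psi$ of a finite member of $\mathcal V$ is *meet-prime*: a meet of congruences not below $\psi$ is not below $\psi$. In particular, there is a least congruence not below $\psi$.

In (iv), for any $e\neq e'$ in $S$ there is a unary polynomial $f:S\to\{0,1\}$ with $f(e)\neq f(e')$. Indeed, $(0,1)$ lies in the congruence generated by $(e,e')$. So $0$ and $1$ are joined by a chain of polynomial images of $\{e,e'\}$, and $\rho$ separates the ends of some link.

### 2.3. A colouring problem

**2.3.1.** Let $\varphi(u_0,u_1,u_2,u_*)$ be a 3-CNF formula in four blocks of $s\geq1$ Boolean variables. Call $(u_0,u_1,u_2)$ an *edge* if $\varphi(u_0,u_1,u_2,u_*)$ holds for some $u_*$. Call $\varphi$ *bicolourable* if some map $\kappa:\{0,1\}^s\to\{0,1\}$ takes both values on every edge.

**2.3.2. Lemma.** *Bicolourability is NEXP-hard.*

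This is the succinct form of a standard reduction. A proof is given in Appendix A.1.

**2.3.3. Small and large sets.** Let $P=(\mathbb Z_3\cup\{*\})\times\{1,\dots,s\}\times\{0,1\}$. For $u\in\{0,1\}^s$ put
$$\langle j,u\rangle=\{(j,h,u_h)\mid 1\le h\le s\}\subseteq P.$$
We consider the following subsets of $P$, each with a list of permitted colours in $\mathbb Z_3$.

**(i)** The *small sets* $\langle j,u\rangle$, for $j\in\mathbb Z_3$, have list $\{j,j+1\}$.

**(ii)** The *large sets of the first kind* $\langle j,u\rangle\cup\langle j+1,u\rangle$, for $j\in\mathbb Z_3$, have list $\{j,j+2\}$.

**(iii)** The *large sets of the second kind* $\langle0,u_0\rangle\cup\langle1,u_1\rangle\cup\langle2,u_2\rangle\cup\langle*,u_*\rangle$, where $\varphi(u_0,u_1,u_2,u_*)$ holds, have list $\mathbb Z_3$.

A *proper colouring* gives each of these sets a colour from its list, so that a small set $U$ and a large set $W$ have different colours whenever $U\subseteq W$.

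**2.3.4. Lemma.** *A proper colouring exists if and only if $\varphi$ is bicolourable. Every proper colouring uses all three colours on small sets.*

*Proof.* Write the colour of $\langle j,u\rangle$ as $j+\kappa_j(u)$, with $\kappa_j(u)\in\{0,1\}$. The large sets can then be coloured independently of one another.

The set $\langle j,u\rangle\cup\langle j+1,u\rangle$ contains exactly two small sets. It can be coloured unless $\kappa_j(u)=0$ and $\kappa_{j+1}(u)=1$. So all sets of the first kind can be coloured if and only if $\kappa_0\geq\kappa_1\geq\kappa_2\geq\kappa_0$, that is, the three maps equal a single map $\kappa$. In that case the sets $\langle0,u\rangle,\langle1,u\rangle,\langle2,u\rangle$ have three different colours.

A set of the second kind contains exactly three small sets, with colours $j+\kappa(u_j)$. If $\kappa$ is constant on the edge, these colours exhaust $\mathbb Z_3$. Otherwise $\kappa(u_j)=1$ and $\kappa(u_{j+1})=0$ for some $j$, so two of them coincide and a colour remains. ∎

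## 3. Distributive lattices

In this section $\mathbf A$ is the two-element lattice, with or without its bounds in the signature. Its term functions are the monotone Boolean functions, the two constant ones being excluded in the absence of bounds. We identify a valuation of the constants with the set of those that receive the value $1$.

### 3.1. Three unknowns

**3.1.1. Theorem.** *Unification with constants for distributive lattices, with or without bounds, is NEXP-complete. It is NEXP-hard already for matching problems with seven equations and three unknowns.*

For membership, guess the truth tables of a solution and check them. The rest of this subsection proves hardness.

**3.1.2. The system.** Given $\varphi$, take a constant $x_p$ for each $p\in P$. For a clause $C$ of $\varphi$, let $\bar C$ be the meet of those $x_{j,h,\epsilon}$ for which giving bit $h$ of $u_j$ the value $\epsilon$ falsifies a literal of $C$. Put
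$$\lambda_j=\bigwedge_h(x_{j,h,0}\vee x_{j,h,1}),\qquad \lambda=\bigwedge_j\lambda_j,\qquad \nu=\bigvee_{j,h}(x_{j,h,0}\wedge x_{j,h,1})\vee\bigvee_C\bar C,$$
where $j$ ranges over all four blocks. For $j\in\mathbb Z_3$ put
$$\nu_j=\bigvee_h\big((x_{j,h,0}\vee x_{j+1,h,0})\wedge(x_{j,h,1}\vee x_{j+1,h,1})\big)\vee\bigvee_{h,\epsilon}(x_{j+2,h,\epsilon}\vee x_{*,h,\epsilon}).$$
The system consists of the inequalities
$$\lambda_j\le y_j\vee y_{j+1},\qquad y_j\wedge y_{j+2}\le\nu_j\qquad(j\in\mathbb Z_3),\qquad\qquad \lambda\wedge y_0\wedge y_1\wedge y_2\le\nu .$$
It is a matching problem: for $r$ without unknowns, $r\le t$ means $r\wedge t=r$, and $t\le r$ means $t\vee r=r$.

**3.1.3. Explanation of the terms.** For $X\subseteq P$ and $j\in\mathbb Z_3$,

- $\lambda_j(X)=1$ if and only if $X$ contains some $\langle j,u\rangle$;
- $\nu_j(X)=0$ if and only if $X$ is contained in some $\langle j,u\rangle\cup\langle j+1,u\rangle$;
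- $\lambda(X)=1$ and $\nu(X)=0$ if and only if $X$ is a large set of the second kind.

**3.1.4. Lemma.** *With or without bounds, the system 3.1.2 has a solution if and only if a proper colouring exists.*

*Proof.* Let $(t_0,t_1,t_2)$ be a solution. By 3.1.3, each small set $U$ has a colour $i$ in its list with $t_i(U)=1$, and each large set $W$ has a colour $i$ in its list with $t_i(W)=0$. This colouring is proper because the $t_i$ are monotone.

Conversely, given a proper colouring, let $t_i$ be the join of the terms $\bigwedge_{p\in U}x_p$ over the small sets $U$ of colour $i$. These joins are non-empty by Lemma 2.3.4. Then $t_i$ is $1$ above every small set of colour $i$, and $0$ below every large set of colour $i$. By 3.1.3 all seven inequalities hold. ∎

Theorem 3.1.1 follows from Lemmas 2.3.2, 2.3.4 and 3.1.4.

### 3.2. Fewer unknowns

The next result shows what happens below three unknowns. The same thresholds are known for dependency quantified Boolean formulas [9].

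**3.2.1. Proposition.** *For distributive lattices, with or without bounds, solvability is coNP-complete for systems with at most one unknown, and PSPACE-complete for systems with at most two.*

*Proof.* For a valuation $X$, let $L(X)\subseteq\{0,1\}^m$ be the set of values of the unknowns that satisfy the system at $X$. Without bounds, also require the value $(0,\dots,0)$ at the least valuation and $(1,\dots,1)$ at the greatest. A solution is a monotone selection from these sets.

For $m=1$, there is none if and only if $0\notin L(X)$ and $1\notin L(Y)$ for some $X\subseteq Y$. This gives membership in coNP. Hardness holds because $\lambda\le\nu$ is an identity if and only if $\varphi$ is unsatisfiable.

For $m=2$, the conditions form a 2-CNF formula in the $2^{n+1}$ table entries, whose clauses are recognisable in polynomial time. Its satisfiability is decided by reachability in its implication graph, hence in PSPACE.

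For hardness, take a deterministic polynomial-space machine with initial configuration $u^0$ and a unique accepting configuration $u^1$, which has no successor. Choose a 3-CNF formula $\varphi(u_0,u_1,u_*)$ that holds for some $u_*$ exactly when $u_1$ is $u_0$ or its successor. Define $\lambda_j,\lambda,\nu$ as before on the blocks $0,1,*$, and consider
$$\lambda_0\vee\lambda_1\le y_0\vee y_1,\qquad\lambda\wedge y_0\wedge y_1\le\nu,\qquad\bigwedge_{p\in\langle0,u^i\rangle}x_p\le y_i\quad(i=0,1).$$
In a solution, exactly one unknown is true at each of $\langle0,u\rangle$ and $\langle1,u\rangle$. It is the same for both sets, and the same for $u$ and its successor. So the machine does not accept.

If the machine does not accept, give $\langle0,u\rangle$ and $\langle1,u\rangle$ colour $1$ when $u$ leads to $u^1$, and colour $0$ otherwise. The joins defined in Lemma 3.1.4 then form a solution. Since PSPACE is closed under complement, this proves hardness. ∎

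### 3.3. Cubes with connections

**3.3.1.** We apply Theorem 3.1.1 to the contortion problem of [8], in the following form. A *complex* is a finite list of cells. A cell of dimension $r$ comes with $2r$ compatible faces, which are cubes on earlier cells. A *cube* in variables $x$ is an expression $p\langle t_1,\dots,t_r\rangle$, where $p$ is an $r$-dimensional cell and the $t_l$ are bounded lattice terms in $x$, taken as monotone functions.

A cube with an entry $0$ or $1$ is identified with the corresponding face of $p$, with the other entries substituted. Every cube thus has a unique normal form without such entries. Its faces are obtained by setting one variable to $0$ or $1$. The *contortion problem* asks whether a given complex has a cube with given faces. The dimension is part of the input.

**3.3.2. Corollary.** *The contortion problem is NEXP-complete.*

*Proof.* For membership, guess a cell and truth tables for its entries, and normalise the faces.

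For hardness, start from the matching problem 3.1.2. On the sides containing unknowns, replace each $x_p$ by a new unknown $x'_p$, and add the equations $x'_p=x_p$. Put $z=(x',y)$ and add $\bigwedge z=\bigwedge x$ and $\bigvee z=\bigvee x$. Solvability is unchanged, because a solvable instance has a solution without bounds. Write the result as an equation of tuples $\theta(z)=\chi(x)$.

Take a vertex $*$ and two cells $q_0,q_1$, of dimension the length of $\theta$, all of whose faces are $*$. Add a cell $p$ in directions $(z,i)$ whose face at $i=\epsilon$ is $q_\epsilon\langle\theta(z)\rangle$ and whose other faces are $*$. These faces are compatible because $\bigwedge z$ and $\bigvee z$ are entries of $\theta$. Ask for a cube in $(x,i)$ with face $q_\epsilon\langle\chi(x)\rangle$ at $i=\epsilon$ and all other faces $*$.

A solution $t$ of $\theta(z)=\chi(x)$ gives the cube $p\langle t,i\rangle$. Conversely, no entry of $\chi$ is constant, so the required faces involve both $q_0$ and $q_1$. A cube with these faces must therefore have the form $p\langle t,t'\rangle$. Its face at $i=0$ gives $\theta(t|_{i=0})=\chi(x)$. ∎

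## 4. Near-unanimity varieties

In this section $\mathbf A$ has a near-unanimity term of arity $k+1$. Subsection 4.1 states the classification. Subsection 4.2 constructs the equations used in all lower bounds. Subsections 4.3 and 4.4 treat the non-permutable and the permutable case.

### 4.1. The classification

Call $\mathcal V$ *linear* if it is congruence permutable and the congruences of each subdirectly irreducible member form a chain. Its *depth* is then the greatest length of these chains, a two-element chain having length $1$.

**4.1.1. Theorem.** *Let $\mathbf A$ be a non-trivial finite algebra of finite signature with a near-unanimity term. If its variety is linear of depth $d$, then $\mathrm{Unif}(\mathbf A)$ is $\Pi^p_{2d}$-complete. Otherwise $\mathrm{Unif}(\mathbf A)$ is NEXP-complete.*

The theorem follows from Lemma 4.1.3 and Propositions 4.3.1, 4.4.3 and 4.4.4 below.

**4.1.2. Examples.**

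**(i)** By 2.2.2(iii), a member of a permutable variety has no compatible partial order other than equality. Hence the problem is NEXP-complete for every non-trivial finite lattice, and for median algebras.

**(ii)** The three-element Kleene algebra preserves the order in which $\frac12$ lies below the incomparable elements $0$ and $1$. The three-element Stone algebra preserves the order whose only strict pair is $\frac12<1$. Hence the problem is NEXP-complete for Kleene, De Morgan and Stone algebras.

**(iii)** Heyting algebras and modal algebras are congruence permutable. The theorem classifies all consistent tabular intermediate logics and tabular normal modal logics, whether transitive or not. For instance, the $r$-valued Gödel logic has depth $r-1$.

**4.1.3. Lemma.** *$\mathrm{Unif}(\mathbf A)$ is in NEXP.*

*Proof.* Guess a table $A^n\to A$ for each unknown and check the equations pointwise. By interpolation, a table is a term function if and only if it agrees with a term on any $k$ points. For given points this is checked by generating a subalgebra of the fixed algebra $\mathbf A^k$. ∎

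### 4.2. Characteristic equations

Fix a subdirectly irreducible $\mathbf S\in\mathcal V$ and an integer $\ell\geq1$. For tuples $p$ in $\mathbf A$ and $q$ in $\mathbf S$ with the same index set, write $p\rhd q$ if $p_i\mapsto q_i$ extends to a homomorphism from the subalgebra generated by $p$ to $\mathbf S$.

**4.2.1. Local families.** An *$\ell$-local family* in $\mathbf S$ is a set
$$Q=\{q(w)\mid w\in\{0,1\}^r\text{ satisfies }\xi\}\subseteq S^N,$$
where $r\ge0$, the formula $\xi$ is a CNF with at most $\ell$ literals per clause, and $q:\{0,1\}^r\to S^N$ satisfies the following conditions.

**(i)** Each coordinate $q_i$ depends on at most $\ell$ bits of $w$, and is given by its table.

**(ii)** Each element of $S$ is the value of a constant coordinate. We fix one such coordinate per element and call these the *anchors*.

**(iii)** Each bit has a designated *pair* of coordinates whose value is $(e,e')$ when the bit is $0$ and $(e',e)$ when it is $1$, for some $e\neq e'$.

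**4.2.2. Proposition.** *From the description of an $\ell$-local family $Q$ one can compute in polynomial time two circuits $g,g'$ in variables $z_1,\dots,z_N$ such that*

**(i)** *$g(q)\neq g'(q)$ for every $q\in Q$;*

**(ii)** *if $p\in A^N$ and $g(p)\neq g'(p)$, then $p\rhd q$ for some $q\in Q$.*

We first construct tests on few coordinates, and then a gate that combines them. Let $0,1,\rho,\sqcap,\sqcup$ be as in 2.2.2(iv). We regard polynomials of $\mathbf S$ as terms, with the anchor variables in place of elements of $S$. A valuation in $\mathbf S$ is *anchored* if it gives the anchor variables their intended values. The resulting homomorphism from a finitely generated free algebra is onto $\mathbf S$, so its kernel is meet-prime.

**4.2.3. Lemma.** *Let $h:\mathbf F\to\mathbf S$ be evaluation at an anchored valuation. Every congruence $\theta\not\le\ker h$ contains a pair $(t,t')$ with $h(t)=0$ and $h(t')=1$.*

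*Proof.* Take a pair in $\theta$ with distinct images. Apply to both entries the polynomial given by 2.2.3, and exchange them if necessary. ∎

**4.2.4. Windows.** A *window* is a set $I$ of coordinates that contains the anchors and, with each $i$, the pairs of all bits on which $q_i$ depends. Unions of windows are windows.

Let $Q_I$ be the set of restrictions $q(w)|_I$, where $w$ satisfies every clause of $\xi$ all of whose bits have their pairs in $I$. Members of $Q$ restrict to members of $Q_I$.

**4.2.5. Lemma.** *For each window $I$ there are terms $g_I,g'_I$ in the variables $z_I$ that take the values $0,1$ respectively on every member of $Q_I$, and such that $g_I(p)\neq g'_I(p)$, for $p\in A^I$, implies $p\rhd q$ for some $q\in Q_I$.*

*Proof.* Write $h_p$ for evaluation of $\mathbf F(z_I)$ at $p$. Then $p\rhd q$ if and only if $\ker h_p\le\ker h_q$. For $q\in Q_I$, let $\theta_q$ be the meet of the $\ker h_p$ over all $p\in A^I$ for which $p\rhd q$ fails. As $\ker h_q$ is meet-prime, $\theta_q\not\le\ker h_q$. Lemma 4.2.3 gives $(t_q,t'_q)\in\theta_q$ with values $(0,1)$ at $q$. By construction, $t_q(p)\neq t'_q(p)$ implies $p\rhd q$.

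Two distinct members $q,q'$ of $Q_I$ come from assignments that differ in a bit whose pair $(i,i')$ lies in $I$. Thus $q_i=q'_{i'}\neq q'_i=q_{i'}$. Let $f:S\to\{0,1\}$ be a polynomial separating these two elements. One of $f(z_i)$ and $f(z_{i'})$ is $1$ at $q$ and $0$ at $q'$. Combining these terms by $\sqcap$ over all $q'\neq q$ gives a term $\chi_q$ that is $1$ at $q$ and $0$ on the rest of $Q_I$. Put
$$g_I=\bigsqcup_{q\in Q_I}\big(\chi_q\sqcap\rho(t_q)\big),\qquad g'_I=\bigsqcup_{q\in Q_I}\big(\chi_q\sqcap\rho(t'_q)\big),$$
with the same order and bracketing. Empty meets and joins are read as the anchors of $1$ and $0$.

These terms have values $0$ and $1$ on $Q_I$. If they differ at $p$, then $t_q(p)\neq t'_q(p)$ for some $q$, so $p\rhd q$. ∎

**4.2.6. Lemma.** *There are terms $G,G'$ in the anchors and four variables $u,u',v,v'$ that agree throughout $\mathcal V$ whenever $u=u'$ or $v=v'$, and that take the values $0,1$ at the anchored valuation with $(u,u',v,v')=(0,1,0,1)$.*

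*Proof.* Let $h$ be evaluation at this valuation. Neither of the congruences generated by $(u,u')$ and by $(v,v')$ lies below $\ker h$. Hence their meet does not, and Lemma 4.2.3 applies to it. ∎

*Proof of Proposition 4.2.2.* Let
$$K=|S|+(2\ell+1)\big(|A|+|S|^{|A|}\big).$$
There are polynomially many windows $I$ with $|I|\le K$. Each $Q_I$ is computable in polynomial time, because only boundedly many bits affect it. Up to renaming variables there are finitely many possibilities for these windows with their sets $Q_I$, so the pairs $(g_I,g'_I)$ can be taken from a fixed finite list.

Combine these pairs one after another with the gate $(G,G')$. This yields circuits $(g,g')$ of polynomial size. They take the values $(0,1)$ on $Q$, which proves (i).

For (ii), we first observe that every $a\in S^N\setminus Q$ has a *witness*: a window $I_a$, with at most $2\ell+1$ coordinates besides the anchors, such that $a|_I\notin Q_I$ for all windows $I\supseteq I_a$.

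- If the pair of some bit has neither of its two permitted values in $a$, take that pair.
- Otherwise the pairs determine an assignment $w$. If $a_i\neq q_i(w)$ for some $i$, take $i$ and the pairs of its bits.
- If $a=q(w)$, then $w$ violates a clause of $\xi$. Take the pairs of the bits of that clause.

Now let $g(p)\neq g'(p)$ with $p\in A^N$, and let $\mathbf B$ be generated by $p$. Suppose that $\eta(p)\notin Q$ for every homomorphism $\eta:\mathbf B\to\mathbf S$. There are at most $|S|^{|A|}$ such homomorphisms. Choose at most $|A|$ coordinates that display all values occurring in $p$. Let $I$ be the least window containing these coordinates and all the witnesses $I_{\eta(p)}$. Then $|I|\le K$, and $p|_I$ generates $\mathbf B$.

By Lemma 4.2.6, $g_I(p|_I)\neq g'_I(p|_I)$. By Lemma 4.2.5, some $\eta:\mathbf B\to\mathbf S$ satisfies $\eta(p)|_I\in Q_I$. This contradicts $I\supseteq I_{\eta(p)}$. ∎

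**4.2.7. Corollary.** *Divide the variables of $g,g'$ into constants $x$ and unknowns $y$. A tuple $t$ of terms solves $g=g'$ if and only if $(a,t(a))\notin Q$ for every valuation $a$ of $x$ in $\mathbf S$.*

*Proof.* If $(a,t(a))\in Q$, the equation fails in $\mathbf S$. Conversely, if it fails in $\mathcal V$, it fails at a valuation $a'$ in $\mathbf A$. Then $(a',t(a'))\rhd(a,b)$ for some $(a,b)\in Q$. Homomorphisms commute with terms, so $b=t(a)$. ∎

We say that this equation *forbids* $Q$.

### 4.3. Non-permutable varieties

**4.3.1. Proposition.** *If $\mathcal V$ is not congruence permutable, then $\mathrm{Unif}(\mathbf A)$ is NEXP-hard.*

The proof occupies this subsection. It starts with a standard minimality argument.

**4.3.2. Lemma.** *There are a finite $\mathbf D\in\mathcal V$, distinct atoms $\alpha,\beta$ of its congruence lattice, and elements $a\mathrel\alpha o\mathrel\beta b$ such that no $e\in D$ satisfies $a\mathrel\beta e\mathrel\alpha b$.*

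*Proof.* By Mal'cev's theorem, the free algebra on three generators has two congruences $\alpha,\beta$ that do not permute. Choose them with the interval $[\alpha\wedge\beta,\alpha\vee\beta]$ as small as possible. They are incomparable.

Suppose $\alpha\wedge\beta<\alpha'<\alpha$. Since $\alpha\wedge(\alpha'\vee\beta)=\alpha'$, the pairs $(\alpha',\beta)$ and $(\alpha,\alpha'\vee\beta)$ span smaller intervals, so they permute. Then
$$\alpha\vee\beta=\alpha\circ(\alpha'\vee\beta)=\alpha\circ\alpha'\circ\beta=\alpha\circ\beta,$$
so $\alpha$ and $\beta$ permute, a contradiction. Thus $\alpha$ covers $\alpha\wedge\beta$, and likewise $\beta$ does. Factor by $\alpha\wedge\beta$ and take $(a,b)\in(\alpha\circ\beta)\setminus(\beta\circ\alpha)$. ∎

**4.3.3.** Put $\gamma=\alpha\vee\beta$. By distributivity there are a largest congruence $\sigma$ not above $\alpha$ and a largest congruence $\tau$ not above $\beta$. Both are meet-irreducible, and
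$$\sigma\wedge\gamma=\beta,\qquad\tau\wedge\gamma=\alpha.$$
Lemma 4.3.2 forces $a\neq o\neq b$. As $\sigma\wedge\alpha=\tau\wedge\beta=0$, we have $(a,o)\notin\sigma$ and $(b,o)\notin\tau$.

**4.3.4. The system.** Let $\varphi$ and $P$ be as in Subsection 2.3. Take a constant $c_e$ for each $e\in D$. Take also a constant $x_f$ for each monotone function $f$ from subsets of $P$ to $\{0,1\}$ that depends on at most $k^2$ elements, including the two constant functions. There are polynomially many.

We define valuations in $\mathbf D$, all with $c_e\mapsto e$:

- $\mathbf o$ sends every $x_f$ to $o$;
- for a small set $U$, $\mathbf a_U$ sends $x_f$ to $a$ if $f(U)=1$, and to $o$ otherwise;
- for a large set $W$, $\mathbf b_W$ sends $x_f$ to $b$ if $f(W)=0$, and to $o$ otherwise.

Consider the following conditions on three terms $t_0,t_1,t_2$.

**(i)** Each small set $U$ has a colour $i$ in its list with $t_i(\mathbf a_U)\equiv a\pmod\sigma$.

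**(ii)** Each large set $W$ has a colour $i$ in its list with $t_i(\mathbf b_W)\equiv b\pmod\tau$.

**(iii)** $t_i(\mathbf o)\equiv o\pmod\gamma$ for all $i$.

These conditions amount to forbidding a bounded number of $k^2$-local families.

For (i), take each $j\in\mathbb Z_3$ and each triple $e\in(D/\sigma)^3$ with $e_j,e_{j+1}\neq a/\sigma$, and forbid the family $u\mapsto(\mathbf a_{\langle j,u\rangle}/\sigma,e)$. The constants $c$ supply anchors. The pair of the bit $u_h$ consists of the two $x_f$ for which $f$ tests membership of $(j,h,0)$ or of $(j,h,1)$.

For (ii), do the same in $\mathbf D/\tau$, for the three families of large sets of the first kind and for the family of the second kind. For the latter, take $\xi=\varphi$.

For (iii), recall that $\gamma$ is the meet of the meet-irreducible congruences $\pi\geq\gamma$. For each such $\pi$, forbid the one-element families $(\mathbf o/\pi,e)$ with $e\neq(o,o,o)/\pi$.

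By Corollary 4.2.7, we obtain in polynomial time a system of circuit equations whose solutions are exactly the triples satisfying (i)–(iii).

**4.3.5. Lemma.** *This system has a solution if and only if a proper colouring exists.*

*Proof.* Given a solution, choose colours as in (i) and (ii). Suppose that $U\subseteq W$ have the same colour $i$. Define a valuation $\mathbf d$ by $c_e\mapsto e$ and
$$x_f\mapsto\begin{cases}a&\text{if }f(U)=1,\\ b&\text{if }f(W)=0,\\ o&\text{otherwise.}\end{cases}$$
The first two cases exclude each other because $f$ is monotone. This valuation is congruent to $\mathbf a_U$ modulo $\beta$, to $\mathbf b_W$ modulo $\alpha$, and to $\mathbf o$ modulo $\gamma$.

Hence $t_i(\mathbf d)$ is congruent to $a$ modulo $\sigma$, to $b$ modulo $\tau$, and to each of $o,a,b$ modulo $\gamma$. By 4.3.3, $a\mathrel\beta t_i(\mathbf d)\mathrel\alpha b$. This contradicts Lemma 4.3.2, so the colouring is proper.

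Conversely, fix a proper colouring and a colour $i$. We need a term with value $a/\sigma$ at $\mathbf a_U/\sigma$ for every small set $U$ of colour $i$, value $b/\tau$ at $\mathbf b_W/\tau$ for every large set $W$ of colour $i$, and value $o/\gamma$ at $\mathbf o/\gamma$. By interpolation it suffices to meet at most $k$ of these conditions at a time.

Let $\mathcal U$ and $\mathcal W$ be the small and the large sets involved in such a selection. For $U\in\mathcal U$ and $W\in\mathcal W$, properness gives an element $p_{U,W}\in U\setminus W$. Put
$$f(X)=\bigvee_{U\in\mathcal U}\ \bigwedge_{W\in\mathcal W}[\,p_{U,W}\in X\,].$$
This monotone function depends on at most $k^2$ elements. It is $1$ on $\mathcal U$ and $0$ on $\mathcal W$. So the term $x_f$ meets all the selected conditions. ∎

Proposition 4.3.1 follows from Lemmas 2.3.2, 2.3.4 and 4.3.5, together with 2.1.3.

### 4.4. Permutable varieties

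In this subsection $\mathcal V$ is congruence permutable. Our lower bounds use dependency quantified formulas [20], with dependencies read off a congruence lattice.

**4.4.1.** Let $\mathbf S\in\mathcal V$ be subdirectly irreducible, and let $\psi_1,\dots,\psi_r$ be distinct meet-irreducible congruences of $\mathbf S$. Consider 3-CNF formulas $\Phi$ in blocks of universal bits $v_1,\dots,v_r$ and existential bits $w_1,\dots,w_r$.

Call $\Phi$ *true* if the existential bits can be given as functions of $v$ that satisfy $\Phi$ for all $v$, where $w_j$ depends only on the blocks $v_i$ with $\psi_i\geq\psi_j$.

**4.4.2. Lemma.** *Truth of such formulas reduces to $\mathrm{Unif}(\mathbf A)$.*

*Proof.* Let $\mu_i$ be the least congruence not below $\psi_i$, and choose $(e_i^0,e_i^1)\in\mu_i\setminus\psi_i$. For every congruence $\theta$ of $\mathbf S$,
$$(e_i^0,e_i^1)\in\theta\iff\theta\not\le\psi_i.\tag{$*$}$$

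Take a constant $c_e$ for each $e\in S$ and two constants for each universal bit. For an assignment $v$, let $\mathbf p(v)$ be the valuation with $c_e\mapsto e$ that sends the two constants of a bit of $v_i$ with value $\epsilon$ to $(e_i^\epsilon,e_i^{1-\epsilon})$. By $(*)$, $\mathbf p(v)\equiv\mathbf p(v')\pmod{\psi_j}$ if and only if $v$ and $v'$ agree on the blocks available to $w_j$.

Take an unknown for each existential bit. For a bit of $w_j$, read an element of $S$ as $1$ if it is congruent to $e_j^1$ modulo $\psi_j$, and as $0$ otherwise.

For each clause, consider every assignment $e$ in $S$ of its at most three unknowns under which its existential literals read as false. Forbid the family of all $(\mathbf p(v),e)$ for which $v$ falsifies its universal literals. This family is $1$-local. By Corollary 4.2.7, a tuple $t$ solves the resulting system if and only if, for every $v$, the readings of $t(\mathbf p(v))$ satisfy $\Phi$ together with $v$.

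The readings of a solution have the required dependencies, so solvability implies truth.

Conversely, suppose $\Phi$ is true, and let $H$ be the function chosen for a bit of $w_j$. We need a term $t$ with
$$t(\mathbf p(v))\equiv e_j^{H(v)}\pmod{\psi_j}\qquad\text{for all }v.$$
By 2.2.2(iii) it suffices to treat two assignments $v,v'$. If $H(v)=H(v')$, one of the constants $c_e$ does so.

Otherwise $\mathbf p(v)\not\equiv\mathbf p(v')\pmod{\psi_j}$. The pairs of values of terms at these two valuations form a reflexive subalgebra of $(\mathbf S/\psi_j)^2$ other than the diagonal. It is therefore a congruence $\theta/\psi_j$ with $\theta>\psi_j$. By $(*)$, $\theta$ contains $(e_j^0,e_j^1)$ and its reverse, which gives the term. ∎

**4.4.3. Proposition.** *If the congruences of a subdirectly irreducible $\mathbf S\in\mathcal V$ form a chain of length $d$, then $\mathrm{Unif}(\mathbf A)$ is $\Pi^p_{2d}$-hard. If they do not form a chain, it is NEXP-hard.*

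*Proof.* In the first case take the non-total congruences $\psi_1>\dots>\psi_d$. Truth in the sense of 4.4.1 is then truth of $\forall v_1\exists w_1\cdots\forall v_d\exists w_d\,\Phi$, which is $\Pi^p_{2d}$-complete [24].

In the second case there are incomparable meet-irreducible congruences $\psi_1,\psi_2$, since every congruence is a meet of meet-irreducible ones. Let $\psi_3=0$. Then $w_1$ sees only $v_1$, $w_2$ sees only $v_2$, and $w_3$ sees all blocks. Given $\varphi$ as in 2.3.1, take
$$v_1=(u_0,u_1,u_2,u_*),\qquad w_1=(b_0,b_1,b_2),\qquad v_2=u,\qquad w_2=b,$$
with $v_3$ empty, and consider
$$\bigwedge_{j\in\mathbb Z_3}(u_j=u\to b_j=b)\ \wedge\ \big(\varphi(u_0,u_1,u_2,u_*)\to\neg(b_0=b_1=b_2)\big).$$
Convert this to 3-CNF, placing the auxiliary variables in $w_3$. If $b=\kappa(u)$, the first conjunct forces $b_j=\kappa(u_j)$. So the formula is true if and only if $\varphi$ is bicolourable. ∎

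**4.4.4. Proposition.** *If $\mathcal V$ is linear of depth $d$, then $\mathrm{Unif}(\mathbf A)$ is in $\Pi^p_{2d}$.*

*Proof.* Let $\Sigma(x,y)$ be a system and $\mathbf F=\mathbf F(x)$. Let $T$ consist of the total congruence and the meet-irreducible congruences of $\mathbf F$. The congruences above a member of $T$ form a chain of length at most $d$, and they all lie in $T$. Thus $T$ is a tree of height at most $d$, rooted at the total congruence.

A *labelling* assigns to each $\theta\in T$ a tuple in $(F/\theta)^m$ that satisfies $\Sigma$ together with $x/\theta$ and projects to the label of the parent of $\theta$. A solution gives a labelling.

Conversely, the labels of $\theta$ and $\theta'$ agree modulo their common ancestor $\theta\vee\theta'$. By the Chinese remainder theorem, a labelling therefore comes from a tuple in $F^m$. This tuple is a solution, because the meet of $T$ is the zero congruence.

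The root has just one possible label, and subtrees at distinct children of a labelled node can be labelled independently. So a labelling exists if and only if every child of the root has a correct label such that each of its children has a correct label, and so on. This statement has $d$ pairs of quantifiers $\forall\exists$.

A node is represented by an algebra from a fixed finite list together with a generating $n$-tuple. Isomorphic representations give the same truth value. Whether one node is a child of another is checked in polynomial time by trying the boundedly many homomorphisms between their algebras. Labels are also checked in polynomial time. Hence the statement is in $\Pi^p_{2d}$. ∎

## 5. Two-element algebras

We now drop the near-unanimity hypothesis for algebras on $\{0,1\}$. This covers every fragment of classical propositional logic with finitely many connectives, for systems of equivalences.

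### 5.1. The classification

**5.1.1. Post's lattice.** We use the notation of [6]. The clone $S_1$ consists of the Boolean functions that lie below one of their variables, and $S_{12}$ of those members of $S_1$ with $f(1,\dots,1)=1$. The clones $S_{11}$ and $S_{10}$ consist of the monotone members of $S_1$ and $S_{12}$ respectively. All four contain $x\wedge(y\vee z)$. None contains a Mal'cev operation, since such an operation is $1$ at both $(1,0,0)$ and $(0,0,1)$.

By Post's classification [21, 6], every Boolean clone satisfies one of the following:

- its members are all affine, all conjunctions, or all disjunctions, constants being allowed;
- it contains a near-unanimity operation;
- it is one of these four clones or one of their duals.

**5.1.2. Theorem.** *Let $\mathbf A$ be a two-element algebra with clone $C$. Then $\mathrm{Unif}(\mathbf A)$ is*

**(i)** *in P if the members of $C$ are all affine, all conjunctions, or all disjunctions;*

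**(ii)** *$\Pi^p_2$-complete if* (i) *does not apply and $C$ contains a Mal'cev operation;*

**(iii)** *$\Sigma^p_3$-complete if $C$ is $S_1$, $S_{12}$ or the dual of one of them;*

**(iv)** *NEXP-complete in all other cases.*

The dual of $S_1$ is generated by implication. So unification with constants for implication algebras is $\Sigma^p_3$-complete.

*Proof.* Case (i) is verified in Appendix A.2. If $C$ contains a near-unanimity operation, all subdirectly irreducible members of $\mathcal V$ have two elements and are simple. Theorem 4.1.1 then gives (ii) or (iv). By duality it remains to treat the four clones of 5.1.1, which we do in the next subsection. ∎

### 5.2. The remaining clones

Let $c$ be a new constant. For a lattice term $t$ without bounds, $c\wedge t$ has a linear-size circuit over $x\wedge(y\vee z)$. Indeed, this operation defines $\wedge$, and
$$c\wedge(t\vee t')=c\wedge\big((c\wedge t)\vee(c\wedge t')\big).$$
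Equations $c\wedge t=c\wedge t'$ and inequalities $c\wedge t\le t'$ are therefore available in all four clones.

**5.2.1. Lemma.** *For $S_{10}$ and $S_{11}$ the problem is NEXP-complete.*

*Proof.* For membership, guess and check truth tables. For hardness, take the meet of both sides of each equation of 3.1.2 with $c$. If 3.1.2 is solvable, it has a solution $t$ without bounds, and the functions $c\wedge t_i\in S_{10}$ solve the new system. Conversely, setting $c=1$ in a solution of the new system gives a monotone solution of 3.1.2. ∎

**5.2.2. Lemma.** *For $S_1$ and $S_{12}$ the problem is $\Sigma^p_3$-complete.*

*Proof.* For membership, guess for each unknown a constant above it. Then check that, at every valuation, the system is satisfied by some values respecting these bounds. For $S_{12}$, also require the value $1$ at the valuation $(1,\dots,1)$.

For hardness, take a sentence $\exists u\,\forall v\,\exists w\,\Phi$, with $\Phi$ in 3-CNF and $u$ non-empty [24]. The constants are $c$, the bits of $v$, and two constants $x_{h,0},x_{h,1}$ for each bit $u_h$. The unknowns are the bits of $w$ and one unknown $y_h$ for each $h$. Replace $u_h$ by $x_{h,0}$ in $\Phi$. Impose
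$$x_{h,0}\wedge x_{h,1}\le y_h$$
for all $h$. For each clause, with set $Z^-$ of negated variables and set $Z^+$ of unnegated ones, impose
$$c\wedge\bigwedge_h(x_{h,0}\vee x_{h,1})\wedge\bigwedge Z^-\ \le\ \bigvee_hy_h\vee\bigvee Z^+,$$
omitting empty meets and joins.

In a solution, $y_h$ lies below some constant, and it is $1$ at the valuation where only $x_{h,0}$ and $x_{h,1}$ are $1$. So $y_h\le x_{h,u_h}$ for some $u_h\in\{0,1\}$. Given $v$, evaluate at $c=1$, $x_{h,u_h}=0$ and $x_{h,1-u_h}=1$. There $x_{h,0}=u_h$ and all $y_h$ vanish. Hence the values of the unknowns $w$ satisfy $\Phi(u,v,w)$.

Conversely, let $u$ and functions $H_l(v)$ witness the sentence. Put
$$y_h=x_{h,u_h},\qquad w_l=c\wedge\big(H_l(v)\vee x_{1,u_1}\big).$$
These functions belong to $S_{12}$, and the first inequalities hold. If the left side of a clause inequality is $1$ and all $y_h$ vanish, then $x_{h,0}=u_h$ and $w_l=H_l(v)$. The clause is then true, so the right side is $1$. ∎

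## 6. Conclusion

We have shown that unification with constants for distributive lattices is NEXP-complete, so the known exponential reduction to propositional satisfiability gives the right complexity class. We have also determined the complexity for all finite algebras with a near-unanimity term and for all two-element algebras. Three questions remain.

First, Theorem 5.1.2(iii) shows that $\Sigma^p_3$ occurs for congruence distributive varieties without a near-unanimity term. Proposition 4.2.2 uses only congruence distributivity and finite generation, and may help to classify these varieties.

Second, our general reductions introduce an unknown for each gate of a circuit. We have located the exact thresholds in the number of unknowns only for distributive lattices.

Third, we have not considered unification with additional free function symbols. For Boolean algebras this problem is PSPACE-complete [2], so its classification should differ from ours for linear varieties.

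## A. Appendices

### A.1. Proof of Lemma 2.3.2

The following problem, oracle 3-satisfiability, is NEXP-complete [1]. Given a Boolean formula $B$, decide whether some Boolean function $O$ satisfies
$$B\big(z,b_1,b_2,b_3,O(b_1),O(b_2),O(b_3)\big)$$
for all bit strings $z,b_1,b_2,b_3$ of the given lengths.

Take a vertex $\top$, vertices $(b,0),(b,1)$ for each argument $b$ of $O$, and vertices $(C,0),(C,1)$ for each assignment $C=(z,b_1,b_2,b_3,\epsilon_1,\epsilon_2,\epsilon_3)$ to the variables of $B$. Take the edges
$$\big((b,0),(b,0),(b,1)\big),\qquad\big((C,0),(C,0),(C,1)\big)$$
and, whenever $B(C)$ is false,
$$\big((b_1,\epsilon_1),(b_2,\epsilon_2),(C,0)\big),\qquad\big((b_3,\epsilon_3),\top,(C,1)\big).$$

We may assume that $\top$ has colour $1$. The first edges force opposite colours on $(b,0),(b,1)$ and on $(C,0),(C,1)$. Let $O(b)=\epsilon$ when $(b,\epsilon)$ has colour $1$. The last two edges of $C$ can both be given two colours unless all three vertices $(b_i,\epsilon_i)$ have colour $1$. So a bicolouring exists if and only if a suitable $O$ exists.

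Code the vertices by strings of a common length. The edge relation is then computed by a circuit of polynomial size. Introducing a variable in $u_*$ for each gate gives the required 3-CNF formula. Finally, pad the four blocks to the same length with bits forced to $0$. ∎

### A.2. End of the proof of Theorem 5.1.2

We verify case (i), using the list of clones in [6].

**(i)** Suppose all members of $C$ depend on at most one variable. Each unknown has at most $2n+2$ possible values. Each equation either restricts at most one unknown, or determines one unknown from another and conversely. In each connected component of the latter equations, try all values of one unknown and propagate.

**(ii)** Suppose $C$ is affine and not of the previous kind. Its $n$-ary members $a_0+\sum_ia_ix_i$ are specified by a subset of the linear conditions
$$a_0=0,\qquad\sum_{i\geq0}a_i=1,\qquad\sum_{i\geq1}a_i=1.$$
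Comparing coefficients turns a system into linear equations over the two-element field.

**(iii)** Suppose $C$ consists of disjunctions and is not of the first kind. Its $n$-ary members are the functions $a_0\vee\bigvee_i(a_i\wedge x_i)$, subject to $a_0=0$ if $1\notin C$, and to $a_0\vee\dots\vee a_n=1$ if $0\notin C$. Two such functions are equal if and only if they agree at the zero vector and at the unit vectors.

A system thus becomes polynomially many equalities between disjunctions of coefficients and truth values. These are equivalent to polynomially many dual Horn clauses, whose satisfiability is in P. The case of conjunctions is dual. ∎
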